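# Finite speed of propagation and local boundary conditions on arbitrary closed sets

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kurasov and Posilicano proved that the wave equation with finitely many point interactions in $\mathbb R^3$ has finite speed of propagation if and only if its boundary conditions are local. They raised the problem of interactions on fractals and submanifolds. We treat all semibounded self-adjoint boundary conditions on an arbitrary closed set $M\subset\mathbb R^d$. Finite speed is always equivalent to a scale-invariant form of locality, and any finite speed forces speed at most one. For totally disconnected null sets we find the exact geometric condition under which plain locality suffices for all Schrödinger operators. It holds for all sets of zero length and for Cantor sets of every dimension. In contrast, every arc in $\mathbb R^3$ of measure zero carries a local boundary condition for the Laplacian with infinite speed.

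## 1. Introduction and results

### Setting

Let $M\subsetneq\mathbb R^d$ be closed, let $\Omega=\mathbb R^d\setminus M$, and let $V\in L^\infty_{\rm loc}(\Omega)$ be real. A *realization* is a self-adjoint extension $H$, in $L^2(\Omega)$, of
$$S=(-\Delta+V)|_{C_c^\infty(\Omega)}$$
such that $H\ge -c^2$ for some $c\ge0$. Its closed quadratic form is denoted by $Q$. Functions on $\Omega$ are extended by zero, and supports and distances are taken in $\mathbb R^d$.

Put $C(t)=\cos(t\sqrt H)$. Semiboundedness is exactly what makes these operators bounded, and $\|C(t)\|\le e^{c|t|}$. The solution of $\ddot\phi+H\phi=0$ with data $\phi_0\in D(H)$, $\phi_1\in D(Q)$ is
$$\phi(t)=C(t)\phi_0+\int_0^tC(s)\phi_1\,ds .$$
Following [KP], $H$ has *finite speed* if, for some $v\in(0,\infty)$, all solutions satisfy
$$\operatorname{diam}\operatorname{supp}\phi(t)\le 2v|t|+\operatorname{diam}(\operatorname{supp}\phi_0\cup\operatorname{supp}\phi_1).\tag{1}$$
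A bounded operator $T$ has *propagation at most $r$* if, for every $f$, the support of $Tf$ lies in the closed $r$-neighbourhood of $\operatorname{supp}f$.

### Previous results

For $d=3$, $V=0$ and $M$ finite, Kurasov and Posilicano [KP] proved that finite speed is equivalent to locality of the boundary conditions. Their proof rests on an explicit solution formula. They point out that when $M$ is a fractal or a submanifold it is not even clear what locality should mean.

Sufficient conditions for finite speed are known for metric graphs [KPS], and for first-order systems whose domain is stable under multiplication by cutoff functions [MM], [L], [STW]. Second-order boundary conditions, Neumann for example, generally lack that stability. Sikora [S] and Coulhon–Sikora [CS] showed that finite speed is equivalent to Davies–Gaffney bounds for the heat semigroup. I know of no characterization of finite speed by the boundary conditions for general infinite $M$, nor of a result on the sets to which the theorem of [KP] extends.

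### Three notions of locality

Let $\mathcal A(M)$ be the algebra of real $\chi\in C_c^\infty(\mathbb R^d)$ with $\nabla\chi=0$ near $M$.

* $H$ is **weakly local** if $\chi D(H)\subset D(H)$ for all $\chi\in\mathcal A(M)$.

* $H$ is **local** if both of the following hold.
  * (L1) If $u\in D(H)$, $A$ is compact and $U\supset A$ is open, then some $\tilde u\in D(H)$ equals $u$ near $A$ and is supported in $U$.
  * (L2) A compactly supported $u\in L^2(\Omega)$ belongs to $D(H)$ whenever it agrees, near each point of $\mathbb R^d$, with some element of $D(H)$.

* $H$ is **uniformly local** if there is $N\geq1$ with the following property. For all sufficiently small $\delta>0$, all open $A,B\subset\mathbb R^d$ with $\operatorname{dist}(A,B)\ge\delta$, and all $u\in D(H)$, there is $\tilde u\in D(H)$ with
$$\tilde u=u\text{ on }A,\qquad \tilde u=0\text{ on }B,\qquad \|\tilde u\|+\delta^2\|H\tilde u\|\le N\big(\|u\|+\delta^2\|Hu\|\big).$$

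The last estimate is the one that ordinary cutoff functions give for the free Laplacian. For finite $M\subset\mathbb R^3$ and $V=0$, all three notions turn out to coincide with that of [KP].

### New results

**Theorem 1 (arbitrary closed sets).** *For every $M$, $V$ and realization $H$, the following are equivalent.*

* (a) *$H$ has finite speed.*
* (b) *$C(t)$ has propagation at most $|t|$ for all $t$.*
* (c) *$H$ is uniformly local.*
* (d) *For all $u\in D(H)$ and all bounded real Lipschitz functions $\chi$ on $\mathbb R^d$, we have $\chi u\in D(Q)$ and*
$$Q(\chi u)=\operatorname{Re}\langle\chi^2u,Hu\rangle+\int_\Omega|\nabla\chi|^2|u|^2 .\tag{2}$$

*These conditions imply that $H$ is local.*

Identity (2) is the IMS localization formula, with no extra term on $M$.

Next we decide when uniformity is automatic. For open $U\supset M$, let $d_U(x,y)$ be the infimum, over polygonal paths from $x$ to $y$, of the length travelled outside $U$. Put
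$$\rho_M(x,y)=\sup_{U\supset M\text{ open}}d_U(x,y).$$
This is a pseudometric, and $\rho_M(x,y)\le|x-y|$. We say that $M$ *has a shortcut* if the inequality is strict for some $x,y$. An *arc* is a homeomorphic image of $[0,1]$.

**Theorem 2 (the geometric condition).** *If $M$ has Lebesgue measure zero, the following are equivalent.*

* (i) *$M$ has no shortcut.*
* (ii) *There is $\theta>0$ with $\rho_M(x,y)\ge\theta|x-y|$ for all $x,y$.*
* (iii) *For every $V$, every weakly local realization has finite speed.*

*They imply:*

* (iv) *For every $V$, a realization has finite speed if and only if it is local.*

*If $M$ is totally disconnected or contains an arc, then* (iv) *is equivalent to* (i)–(iii).

**Corollary 3.** *Weak locality, locality and finite speed are equivalent, for every $V$, in each of the following cases.*

* (A) *The orthogonal projections of $M$ onto $d$ linearly independent lines have measure zero.*
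* (B) *$M$ is uniformly disconnected: there is $\vartheta\in(0,1]$ such that, for all $z\in M$ and $r>0$, some set $E$ satisfies $z\in E\subset M\cap B(z,r)$ and $\operatorname{dist}(E,M\setminus E)\ge\vartheta r$.*

Case (A) covers all closed sets with $\mathcal H^1(M)=0$. In particular it covers all countable closed sets, however they accumulate. It also covers products of closed null subsets of $\mathbb R$, which attain every Hausdorff dimension in $[0,d]$. Case (B) covers all self-similar sets with strong separation.

**Theorem 4 (sharpness for the Laplacian).** *Let $d\in\{2,3\}$ and $V=0$, and let $M$ be a closed null set containing an arc. Then there is a local realization without finite speed. It can be chosen to be a realization for a totally disconnected compact subset of the arc, and to satisfy $Q(u,w)=0$ whenever $u,w\in D(Q)$ have disjoint supports.*

So the literal extension of the theorem of [KP] fails on every closed submanifold of $\mathbb R^3$ of dimension one or two. Locality of the form, also discussed in [KP], does not repair it. The hypothesis $\mathcal H^1(M)=0$ cannot be relaxed to $\mathcal H^1(M)<\varepsilon$, even for totally disconnected subsets of a line.

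Two questions are left open. We do not characterize the admissible sets for the single potential $V=0$. We also do not decide (iv) for sets that contain a nontrivial continuum but no arc. Theorem 1 applies in both situations.

## 2. Proof of Theorem 1

We use the following facts throughout. They follow from $\overline S\subset H\subset S^*$ and interior regularity.

* If $u\in D(H)$, then $u\in W^{2,2}_{\rm loc}(\Omega)$ and $Hu=-\Delta u+Vu$ in $\Omega$. In particular $Hu$ vanishes on every open set on which $u$ vanishes.
* Functions in $W^{2,2}$ with compact support in $\Omega$ belong to $D(H)$.
* Functions $w\in W^{1,2}$ with compact support in $\Omega$ belong to $D(Q)$, and $Q(w)=\int(|\nabla w|^2+V|w|^2)$.

A bounded operator $T$ has propagation at most $r$ if and only if $\langle g,Tf\rangle=0$ whenever $\operatorname{dist}(\operatorname{supp}f,\operatorname{supp}g)>r$. By truncation and mollification, it suffices to check this for $f,g\in C_c^\infty(\Omega)$.

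We need three lemmas. The first is a commutator estimate familiar from coarse geometry. The second is a resolvent version of the Phragmén–Lindelöf argument of [S], [CS]. The third uses the exponential weights of Combes and Thomas [CT].

**Lemma 5.** *Let $T$ have propagation at most $r>0$, and let $\chi$ be real, bounded and $L$-Lipschitz, $L>0$. Then $[\chi,T]$ has propagation at most $r$, and $\|[\chi,T]\|\le8Lr\|T\|$.*

*Proof.* The first claim is clear. Put $\eta=2Lr$, and let $P_j$ be multiplication by the indicator of $\{j\eta\le\chi<(j+1)\eta\}$. The finite sum $\chi'=\sum_j j\eta P_j$ satisfies $\|\chi-\chi'\|\le\eta$. Since $P_iTP_j=0$ for $|i-j|\ge2$,
$$[\chi',T]=\eta\sum_jP_{j+1}TP_j-\eta\sum_jP_{j-1}TP_j .$$
By orthogonality each sum has norm at most $\|T\|$. Hence $\|[\chi,T]\|\le4\eta\|T\|$. ∎

**Lemma 6.** *Let $v>0$. Suppose that*
$$\langle g,(H+\kappa^2)^{-1}f\rangle=O(e^{-\kappa r/v})\qquad(\kappa\to+\infty)$$
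*whenever $\operatorname{dist}(\operatorname{supp}f,\operatorname{supp}g)>r>0$. Then $C(t)$ has propagation at most $v|t|$.*

*Proof.* Put $F(t)=\int_0^t\langle g,C(s)f\rangle\,ds$ and $t_0=r/v$. For $\kappa>c$,
$$\int_0^\infty e^{-\kappa t}F(t)\,dt=\langle g,(H+\kappa^2)^{-1}f\rangle,$$
and the part of the integral over $t>t_0$ is $O(e^{-\kappa t_0})$. So the entire function
$$\Phi(z)=\int_0^{t_0}e^{z(t_0-t)}F(t)\,dt$$
is bounded on the positive real axis. It has exponential type and is bounded on $\operatorname{Re}z\le0$. By Phragmén–Lindelöf in the two right quadrants, it is bounded, hence constant. It tends to $0$ as $z\to-\infty$, so $\Phi=0$. Thus $F=0$ on $[0,t_0]$, and $\langle g,C(\pm t_0)f\rangle=F'(t_0)=0$. ∎

**Lemma 7.** *Suppose that*
$$\operatorname{Re}\langle\chi^2u,Hu\rangle+c^2\|\chi u\|^2+\int_\Omega|\nabla\chi|^2|u|^2\ge0\tag{3}$$
*for all $u\in D(H)$ and all bounded Lipschitz $\chi\ge0$. Then* (b) *holds.*

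*Proof.* Let $f\neq0$ and $\operatorname{dist}(\operatorname{supp}f,\operatorname{supp}g)>r>0$. For $\kappa>c+1$ put
$$\lambda=\kappa-c-1,\qquad u=(H+\kappa^2)^{-1}f,\qquad \chi=\exp\big(\lambda\min\{r,\operatorname{dist}(\cdot,\operatorname{supp}f)\}\big).$$
Since $\chi f=f$ and $|\nabla\chi|\le\lambda\chi$, inequality (3) gives
$$\operatorname{Re}\langle\chi u,f\rangle\ge(\kappa^2-c^2-\lambda^2)\|\chi u\|^2\ge\|\chi u\|^2 .$$
So $\|\chi u\|\le\|f\|$, and $|\langle g,u\rangle|\le e^{-\lambda r}\|g\|\|f\|$. Apply Lemma 6 with $v=1$. ∎

Consider the auxiliary condition

* (a′) For some $v>0$, $C(t)$ has propagation at most $v|t|$ for all $t$.

Clearly (b) implies (a), with $v=1$. Since $Q\ge-c^2$, Lemma 7 shows that (d) implies (b). Steps 1–4 below complete the equivalences.

**Step 1: (a) implies (a′).** Let $0\ne f\in C_c^\infty(\Omega)$ have support of diameter at most $\varepsilon$, and put $R=2v|t|+\varepsilon$. By (1), $\operatorname{supp}C(t)f$ has diameter at most $R$. Applying (1) twice shows the same for the support of
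$$f+C(t)f=2C(t/2)^2f.$$

Suppose some $z\in\operatorname{supp}C(t)f$ had distance greater than $R$ from $\operatorname{supp}f$. Then $\operatorname{supp}C(t)f\subset\overline B(z,R)$ would be disjoint from $\operatorname{supp}f$. The support of $f+C(t)f$ would be the union of the two supports, and would have diameter greater than $R$. This is impossible.

So $C(t)f$ is supported within distance $2v|t|+\varepsilon$ of $\operatorname{supp}f$. Splitting an arbitrary test function by a fine partition of unity shows that $C(t)$ has propagation at most $2v|t|$.

**Step 2: (a′) implies (d).** For $0<t\le1$ put
$$A_t=2t^{-2}(1-C(t))=a_t(H).$$
On $[-c^2,\infty)$ we have $|a_t(\lambda)|\le e^c|\lambda|$, $a_t(\lambda)\ge-c^2e^c$, and $a_t(\lambda)\to\lambda$ as $t\to0$. The spectral theorem, Fatou's lemma and dominated convergence give two criteria:

* $w\in D(Q)$ if and only if $\langle w,A_tw\rangle$ stays bounded as $t\to0$. In that case it tends to $Q(w)$.
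* $w\in D(H)$ if and only if $\|A_tw\|$ stays bounded as $t\to0$. In that case $A_tw\to Hw$.

Let $\chi$ be real, bounded and $L$-Lipschitz. Expanding the double commutator gives
$$\langle\chi u,A_t\chi u\rangle=\operatorname{Re}\langle\chi^2u,A_tu\rangle+\langle u,B_tu\rangle,\qquad B_t=t^{-2}[\chi,[\chi,C(t)]].\tag{4}$$
Two applications of Lemma 5 give $\|B_t\|\le64L^2v^2e^c$.

For $u\in C_c^\infty(\Omega)$, identity (4) and integration by parts yield
$$\langle u,B_tu\rangle\to Q(\chi u)-\operatorname{Re}\langle\chi^2u,Hu\rangle=\int_\Omega|\nabla\chi|^2|u|^2 .$$
The $B_t$ are uniformly bounded, so $\langle u,B_tu\rangle\to\int_\Omega|\nabla\chi|^2|u|^2$ for every $u\in L^2(\Omega)$. For $u\in D(H)$, the right side of (4) therefore tends to the right side of (2). Hence $\chi u\in D(Q)$ and (2) holds.

**Step 3: (b) implies (c).** We use functions of $H$ with finite propagation, as in [CGT]. Fix $\omega\in C_c^\infty(0,1)$ with $\int\omega=1$, and put
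$$p_0(\lambda)=\int\omega(s)\cos(s\sqrt\lambda)\,ds,\qquad p_1(\lambda)=\int\omega(s)\int_0^s(s-\tau)\cos(\tau\sqrt\lambda)\,d\tau\,ds .$$
Then $p_0+\lambda p_1=1$, and $p_0$ decreases rapidly at $+\infty$. So $p_0$, $\lambda p_0$, $p_1$ and $\lambda p_1$ are bounded on $[-c^2,\infty)$.

Let $\operatorname{dist}(A,B)\ge\delta$ with $\delta\le1$, and put $\varepsilon=\delta/3$. By (b), the operators $R_i=p_i(\varepsilon^2H)$ have propagation at most $\varepsilon$. They map $L^2(\Omega)$ into $D(H)$, and $\|R_i\|+\varepsilon^2\|HR_i\|$ is bounded independently of $\varepsilon$.

Let $\eta$ be the indicator of $\{\operatorname{dist}(\cdot,A)<\delta/2\}$. For $u\in D(H)$ set
$$\tilde u=R_0(\eta u)+R_1(\eta\,\varepsilon^2Hu).$$
This function satisfies the required estimate and vanishes on $B$. Since $u=R_0u+R_1\varepsilon^2Hu$, the difference $u-\tilde u$ is given by the same formula with $1-\eta$ in place of $\eta$. It therefore vanishes on $A$.

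**Step 4: (c) implies (a′).** We combine duality with Widman's hole-filling trick. Let $\kappa$ be large, $\delta=1/\kappa$, and $T=1+\delta^2H\ge\frac12$. Then
$$\|w\|+\delta^2\|Hw\|\le5\|Tw\|\qquad(w\in D(H)).$$
For $f\ne0$ put
$$u=T^{-1}f,\qquad\psi=\operatorname{dist}(\cdot,\operatorname{supp}f),\qquad I(s)=\int_{\{\psi>s\}}|u|^2 .$$

Fix $s\ge0$, and let $A=\{\psi<s+\delta\}$, $B=\{\psi>s+2\delta\}$ and $w=T^{-1}(1_Bu)$. Let $\tilde w$ be the cutoff of $w$ given by (c). Then $\|T\tilde w\|\le5N\|1_Bu\|$. Moreover $T\tilde w=Tw=0$ on $A$, and $T\tilde w=0$ on $B$. As $\operatorname{supp}f\subset A$,
$$I(s+2\delta)=\langle w,f\rangle=\langle\tilde w,f\rangle=\langle T\tilde w,u\rangle\le5N\,I(s+2\delta)^{1/2}\big(I(s)-I(s+2\delta)\big)^{1/2}.$$
Hence $I(s+2\delta)\le qI(s)$, where $q=25N^2/(1+25N^2)<1$. Iteration gives
$$I(r)\le4q^{\kappa r/2-1}\|f\|^2 .$$
Since $(H+\kappa^2)^{-1}f=\delta^2u$, Lemma 6 applies with $v=4/\log(1/q)$.

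**Step 5: locality.** Property (L1) follows from (c), applied to $\{\operatorname{dist}(\cdot,A)<\delta\}$ and $\{\operatorname{dist}(\cdot,A)>2\delta\}$ with $\delta$ small.

Let $u$ be as in (L2). Cover the closed $1$-neighbourhood of $\operatorname{supp}u$ by finitely many balls $U_i$ such that $u$ agrees with some $u_i\in D(H)$ on the doubled ball. By (b), for small $t$ we have $A_tu=A_tu_i$ on $U_i$, and $A_tu=0$ outside $\bigcup_iU_i$. So $\|A_tu\|$ stays bounded, and $u\in D(H)$. This proves Theorem 1. ∎

## 3. Sets on which locality suffices

**Lemma 8.** *A local realization is weakly local. If $M$ is totally disconnected, the converse holds.*

*Proof.* Let $\chi\in\mathcal A(M)$ and $u\in D(H)$. Near a point of $M$, the function $\chi u$ is a constant multiple of $u$. Near a point of $\Omega$, it agrees with a $W^{2,2}$ function compactly supported in $\Omega$. So (L2) gives $\chi u\in D(H)$.

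Now let $M$ be totally disconnected and $H$ weakly local. Being locally compact, $M$ has a basis of compact relatively open sets. Given a compact set $A$ in an open set $U$, choose a compact relatively open $M_1\subset M$ with $A\cap M\subset M_1\subset U$. Take a real test function $\chi$ on the open set $U\setminus(M\setminus M_1)$ that equals $1$ near $A\cup M_1$. Then $\chi\in\mathcal A(M)$, and $\tilde u=\chi u$ proves (L1).

For (L2), cover $\operatorname{supp}u$ by finitely many compact sets $A_i\subset U_i$, where $U_i$ is open and $u=u_i$ on $U_i$ for some $u_i\in D(H)$. Take the corresponding functions $\chi_i$ and put $\eta_i=\chi_i\prod_{k<i}(1-\chi_k)\in\mathcal A(M)$. Then $u=\sum_i\eta_iu_i\in D(H)$. ∎

In Theorem 2, (i) trivially implies (ii). By Lemma 8 and Theorem 1, (iii) implies (iv).

**Proof that (ii) implies (iii).** This part does not use that $M$ is null. Let $H$ be weakly local and fix $u\in D(H)$. For $\chi\in\mathcal A(M)$ we have
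$$H(\chi u)=\chi Hu-2\nabla\chi\cdot\nabla u-u\Delta\chi,$$
and $\nabla\chi$ has compact support in $\Omega$. Pairing with $\chi u$ and integrating by parts gives (2). Hence (3) holds for $\chi\in\mathcal A(M)$. By Lemma 7 it suffices to extend (3) to bounded Lipschitz $\chi\ge0$.

First let $\chi\ge0$ be $L$-Lipschitz and supported in an open ball $B$, and let $\varepsilon>0$. The pseudometrics $d_U$ are $1$-Lipschitz in each variable and increase as $U$ shrinks. So (ii) and compactness give a single open $U\supset M$ with
$$d_U(x,z)\ge\theta(|x-z|-\varepsilon)\qquad(x,z\in\overline B).$$
Define
$$\chi_U(x)=\inf_{z\in\mathbb R^d}\Big(\chi(z)+\frac L\theta\,d_U(x,z)\Big).$$
Then $0\le\chi_U\le\chi$. Also $\chi_U$ is $L/\theta$-Lipschitz and locally constant on $U$.

For $x\in B$ the infimum may be restricted to $z\in\overline B$, because a path leaving $B$ meets $\partial B$, where $\chi=0$. It follows that $\chi_U\ge\chi-L\varepsilon$. The gradient of $\chi_U$ is supported in the compact set $\overline B\setminus U\subset\Omega$, so fine mollifications of $\chi_U$ lie in $\mathcal A(M)$.

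We thus obtain $\chi_n\in\mathcal A(M)$ with $\chi_n\to\chi$ uniformly and $|\nabla\chi_n|\le L/\theta$. Then $\nabla\chi_n\to\nabla\chi$ weak-$*$ in $L^\infty$, so $u\nabla\chi_n\to u\nabla\chi$ weakly in $L^2$. By Mazur's lemma there are convex combinations $\chi_n'$ of $\{\chi_k:k\ge n\}$ with $u\nabla\chi_n'\to u\nabla\chi$ in norm. These lie in $\mathcal A(M)$ and still converge uniformly to $\chi$. Hence (3) holds for $\chi$.

For general bounded Lipschitz $\chi\ge0$, multiply by standard cutoffs $\eta(\cdot/R)$ and let $R\to\infty$, using dominated convergence. ∎

**Proof of Corollary 3.** It suffices to verify (ii).

(A) Let $e$ be a unit vector for which $\{e\cdot z:z\in M\}$ is null. Cover this set by an open $O\subset\mathbb R$ of measure less than $\varepsilon$, and let $U=\{z:e\cdot z\in O\}$. Projecting a path shows that $d_U(x,y)\ge|e\cdot(x-y)|-\varepsilon$. So $\rho_M(x,y)\ge|e\cdot(x-y)|$ for $d$ linearly independent vectors $e$, which gives (ii).

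(B) Let $x\neq y$, $r=|x-y|/4$ and $U=\{\operatorname{dist}(\cdot,M)<\vartheta r/3\}$. A path from $x$ to $y$ that misses $U\cap B(x,r)$ has length at least $r$ outside $U$.

Any other path contains a point $p\in B(x,r)$ with $|p-z|<\vartheta r/3$ for some $z\in M$. Take $E\ni z$ as in (B). Then $\operatorname{dist}(y,E)\ge5r/3$, so the path crosses the shell
$$\{\vartheta r/3\le\operatorname{dist}(\cdot,E)\le2\vartheta r/3\}.$$
This shell is disjoint from $U$. Hence $\rho_M(x,y)\ge\vartheta|x-y|/12$. ∎

**Example (infinitely many point interactions).** Let $M\subset\mathbb R^3$ be closed and discrete, with no lower bound on the spacing, and let $V=0$. Near $y\in M$, each $u\in D(S^*)$ has the expansion [AGHH]
$$u(x)=\frac{u^s(y)}{4\pi|x-y|}+u^r(y)+o(1).$$
Let $\chi\in\mathcal A(M)$ and $u\in D(H)$. By Green's formula, $\chi u\in D(H^*)=D(H)$ if and only if
$$\sum_{y}\chi(y)\big(\overline{w^s(y)}\,u^r(y)-\overline{w^r(y)}\,u^s(y)\big)=0\qquad\text{for all }w\in D(H).$$
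So weak locality means that the boundary values at each single point form an isotropic subspace of $\mathbb C^2$. By Corollary 3, $H$ has finite speed if and only if there are real pairs $(a_y,b_y)\ne(0,0)$ with
$$a_yu^r(y)=b_yu^s(y)\qquad\text{for all }y\in M,\ u\in D(H).$$
For finite $M$ this is the theorem of [KP].

## 4. Local realizations with infinite speed

From now on $M$ is null. If $K\subset M$ is compact, every realization for $K$ is a realization for $M$. Weak locality for $K$ implies weak locality for $M$, since $\mathcal A(M)\subset\mathcal A(K)$. Locality and finite speed do not refer to the set at all. It therefore suffices to construct examples on a compact subset $K$.

We use the ground state representation, as in [AHS]. Let $h\in L^2(\mathbb R^d)$ be smooth and positive on $\Omega_K=\mathbb R^d\setminus K$. Let $X$ be the Hilbert space of those $w\in W^{1,2}_{\rm loc}(\Omega_K)$ with
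$$\|w\|_h^2=\int_{\Omega_K}(|\nabla w|^2+|w|^2)h^2<\infty .$$
Let $X_0$ be the closed complex span of $\mathcal A(K)$ in $X$. The form
$$Q(hw)=\int_{\Omega_K}(|\nabla w|^2-|w|^2)h^2,\qquad D(Q)=hX_0,\tag{5}$$
is densely defined, closed and bounded below. Let $H_h$ be its operator.

**Lemma 9.** *$H_h$ is a weakly local realization for $K$ and $V=\Delta h/h-1$. Suppose that some nonzero linear functional $\Lambda$ on $C_c^\infty(\mathbb R^d)$ is continuous for $\|\cdot\|_h$ and vanishes on $\mathcal A(K)$. Then $H_h$ does not have finite speed.*

*Proof.* If $\varphi\in C_c^\infty(\Omega_K)$, then $\varphi/h\in X_0$. For $w'\in X_0$, integration by parts gives
$$Q(hw',\varphi)=\langle hw',(-\Delta+V)\varphi\rangle.$$
So $H_h$ is a realization.

Let $\chi\in\mathcal A(K)$ and $u=hw\in D(H_h)$. Multiplication by $\chi$ preserves $X_0$. For $w'\in X_0$,
$$\begin{aligned}Q(hw',\chi u)-\langle hw',\chi H_hu\rangle&=\int h^2\nabla\chi\cdot(w\nabla\overline{w'}-\overline{w'}\nabla w)\\&=-\int\overline{w'}\big(\operatorname{div}(h^2w\nabla\chi)+h^2\nabla\chi\cdot\nabla w\big).\end{aligned}$$
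Since $\nabla\chi$ has compact support in $\Omega_K$, this is bounded by a constant times $\|hw'\|$. Hence $\chi u\in D(H_h)$, and $H_h$ is weakly local.

Standard cutoffs $\eta(\cdot/R)$ lie in $\mathcal A(K)$ for large $R$ and tend to $1$ in $X$. So $1\in X_0$, and (5) shows that $h\in D(H_h)$, with $H_hh=-h$. If $H_h$ had finite speed, Theorem 1(d) with $u=h$ would give $C_c^\infty(\mathbb R^d)\subset X_0$. By continuity, $\Lambda$ would then vanish identically. ∎

### A shortcut produces a counterexample

We prove that (iii) implies (i). Suppose that $M$ has a shortcut.

*Reduction to a compact set.* Let $\rho_M(x,y)<\ell<r=|x-y|$. Put $K=M\cap\overline B(x,r)$ and $U_n=\{\operatorname{dist}(\cdot,K)<1/n\}$. The set $U_n\cup(\mathbb R^d\setminus\overline B(x,r))$ is an open neighbourhood of $M$, so some path from $x$ to $y$ has length less than $\ell$ outside it. Stop this path at its first point $z_n$ on $\partial B(x,r)$. Then $d_{U_n}(x,z_n)<\ell$.

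A limit point $z$ of $(z_n)$ satisfies $d_{U_k}(x,z)\le\ell$ for every $k$. So $\rho_K(x,z)\le\ell<|x-z|$. Since $\rho_K$ is continuous and $\Omega_K$ is dense, we may move and rename the two points so that
$$x,y\in\Omega_K,\qquad\rho:=\rho_K(x,y)<|x-y| .$$

*A vector measure.* Every $\chi\in\mathcal A(K)$ satisfies $|\chi(y)-\chi(x)|\le\rho\|\nabla\chi\|_\infty$, and $\nabla\chi\in C_0(\Omega_K;\mathbb R^d)$. By the Hahn–Banach and Riesz theorems, there is an $\mathbb R^d$-valued measure $\mu$ on $\Omega_K$ with $|\mu|(\Omega_K)\le\rho$ and
$$\chi(y)-\chi(x)=\int\nabla\chi\cdot d\mu\qquad(\chi\in\mathcal A(K)).\tag{6}$$

*Smoothing.* Fix $0<\varepsilon<\frac12$ with $(1+\varepsilon)\rho<|x-y|$. Choose $\tau\in C^\infty(\mathbb R^d)$ that vanishes on $K$, is positive elsewhere, and satisfies $\tau\le\varepsilon$ and $|\nabla\tau|\le\varepsilon$. A rapidly convergent sum of bump functions will do. Let $\omega$ be an even smooth probability density supported in the unit ball, and put
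$$J\chi(p)=\int\chi(p+\tau(p)z)\,\omega(z)\,dz .$$
Then $|\nabla J\chi|\le(1+\varepsilon)J|\nabla\chi|$. Since $\tau\le\varepsilon\operatorname{dist}(\cdot,K)$, the operator $J$ preserves $\mathcal A(K)$. By (6), the functional
$$\Lambda(\chi)=J\chi(y)-J\chi(x)-\int\nabla J\chi\cdot d\mu\qquad(\chi\in C_c^\infty(\mathbb R^d))$$
vanishes on $\mathcal A(K)$.

To see that $\Lambda\neq0$, let $e=(y-x)/|y-x|$. Take a real test function $\chi_0$ with $|\nabla\chi_0|\le1$ and $\chi_0(p)=e\cdot p$ on $B(x,1)\cup B(y,1)$. Then
$$\Lambda(\chi_0)\ge|x-y|-(1+\varepsilon)\rho>0.$$

*The weight.* For $\xi\in\Omega_K$ put
$$m(\xi)=\int\tau(p)^{-d}\,\omega\Big(\frac{\xi-p}{\tau(p)}\Big)\,d|\mu|(p),\qquad h(\xi)^2=m(\xi)+e^{-|\xi|^2}.$$
When $\xi$ ranges over a compact subset of $\Omega_K$, only points $p$ in a compact subset of $\Omega_K$ contribute. So $m$ is smooth on $\Omega_K$. Also $\int m\le\rho$. Thus $h$ is smooth and positive on $\Omega_K$, and square integrable.

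By Fubini and Cauchy–Schwarz,
$$\Big|\int\nabla J\chi\cdot d\mu\Big|\le(1+\varepsilon)\int|\nabla\chi|\,m\le(1+\varepsilon)\rho^{1/2}\|\chi\|_h .$$
The terms $J\chi(x)$ and $J\chi(y)$ are averages over compact subsets of $\Omega_K$, so they too are continuous for $\|\cdot\|_h$.

By Lemma 9, $H_h$ is weakly local and does not have finite speed. Hence (iii) fails. If $M$ is totally disconnected, $H_h$ is local by Lemma 8, and (iv) fails as well.

### Arcs: the end of Theorem 2, and Theorem 4

Let $\gamma:[0,1]\to M$ be continuous and injective. Put $a_0=\gamma(0)$, $b_0=\gamma(1)$ and $\ell_0=|a_0-b_0|>0$.

Choose open intervals $I_j=(s_j,t_j)$, $j\ge1$, whose closures are pairwise disjoint subsets of $(0,1)$ and whose union is dense. To do so, enumerate the rational open subintervals of $(0,1)$. Place $\overline{I_j}$ inside the $j$-th one if that interval misses $I_1,\dots,I_{j-1}$, and anywhere off the earlier closures otherwise. Put
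$$a_j=\gamma(s_j),\qquad b_j=\gamma(t_j),\qquad \ell_j=|a_j-b_j|.$$
Each $\ell_j$ can be made as small as we like. We require $\ell_j\le2^{-j-1}\ell_0$ for $j\geq1$. The set
$$K=\gamma\Big([0,1]\setminus\bigcup_jI_j\Big)$$
is compact and totally disconnected, and contains all $a_j$ and $b_j$.

Let $U\supset K$ be open. The compact set $\gamma^{-1}(\mathbb R^d\setminus U)$ is covered by finitely many $I_j$. When the corresponding subarcs are removed, the remaining subarcs lie in $U$. Replace the removed subarcs by chords, and the remaining ones by polygonal paths in $U$. This gives
$$\rho_K(a_0,b_0)\le\sum_{j\ge1}\ell_j<\ell_0 .$$
So $K$ is a totally disconnected set with a shortcut. Since $\rho_M\le\rho_K$, condition (i) fails for $M$. The preceding construction, applied to $K$, shows that (iv) fails too. This completes the proof of Theorem 2. ∎

**Proof of Theorem 4.** Let $\chi\in\mathcal A(K)$, and take an open $U\supset K$ on which $\nabla\chi=0$. Then $\chi$ is constant on each of the remaining subarcs just described. Telescoping gives
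$$\Lambda(\chi):=\chi(b_0)-\chi(a_0)-\sum_{j\ge1}\big(\chi(b_j)-\chi(a_j)\big)=0 .$$
The series defining $\Lambda$ converges absolutely for every $\chi\in C_c^\infty(\mathbb R^d)$. If $\chi(p)=p\cdot(b_0-a_0)/\ell_0$ near $K$, then $\Lambda(\chi)\ge\ell_0/2$. So $\Lambda\ne0$. It remains to find $h$ with $V=0$ for which $\Lambda$ is continuous.

Let $G>0$ be the decaying fundamental solution of $-\Delta+1$. For $d\in\{2,3\}$ it belongs to $L^2$. Near $0$ it is comparable to $|z|^{-1}$ if $d=3$, and to $\log(1/|z|)$ if $d=2$. In both cases
$$\beta(\ell)=\Big(\int_{|z|<2\ell}|z|^{2-2d}\,G(z)^{-2}\,dz\Big)^{1/2}$$
is finite and tends to $0$ with $\ell$. When choosing the intervals, require also that $\beta(\ell_j)\le4^{-j}$ for $j\ge1$. Put
$$h=\sum_{j\ge0}2^{-j}\big(G(\cdot-a_j)+G(\cdot-b_j)\big).$$
Then $h\in L^2$. On $\Omega_K$ it is smooth and positive and satisfies $\Delta h=h$. So $V=\Delta h/h-1=0$.

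For a ball $B$, a smooth function $\chi$ with mean $\chi_B$ over $B$, and $a\in B$, one has [GT, Lemma 7.16]
$$|\chi(a)-\chi_B|\le C_d\int_B|\nabla\chi(z)|\,|z-a|^{1-d}\,dz .$$
Apply this at $a_j$ and at $b_j$, in the ball of radius $\ell_j$ about their midpoint. We have $h\ge2^{-j}G(\cdot-a_j)$ and $h\ge2^{-j}G(\cdot-b_j)$, so Cauchy–Schwarz gives
$$|\chi(b_j)-\chi(a_j)|\le2C_d\,2^j\beta(\ell_j)\,\|\chi\|_h\qquad(j\ge0).$$
These bounds are summable, so $\Lambda$ is continuous for $\|\cdot\|_h$.

By Lemmas 9 and 8, $H_h$ is a local realization of $-\Delta$ without finite speed. By (5), its form vanishes on pairs with disjoint supports. ∎

**Remark.** Every nonempty compact null set $K$ in $\mathbb R^2$ or $\mathbb R^3$ also carries nontrivial realizations of $-\Delta$ with finite speed. Let $\sigma\neq0$ be a finite positive measure on $K$, take $h=G*\sigma$, and use the form (5) on all of $hX$. As in Lemma 9, its operator is a realization whose domain contains $h$. It is not the free Laplacian, because $(-\Delta+1)h=\sigma$ in $\mathbb R^d$. Bounded Lipschitz functions preserve $X$, and (2) follows from the product rule. So Theorem 1 gives finite speed.
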